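\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A pigeonhole proof of the $\theta$-bump theorem]{A pigeonhole proof of the $\theta$-bump theorem for product fractional integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the two parameter $\theta$-bump theorem of Sawyer and Wang using only H\"older's inequality and the pigeonhole principle. The same argument gives their theorem for product reverse doubling weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{SaWa}, Sawyer and Wang carried the $\theta$-bump theorem of Sawyer and Wheeden \cite[Theorem 1(A)]{SaWh} over to the product fractional integral
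\begin{equation*}
I_{\alpha,\beta}^{m,n}f(x,y)\equiv\int_{\mathbb{R}^m}\int_{\mathbb{R}^n}|x-u|^{\alpha-m}|y-t|^{\beta-n}f(u,t)\,dt\,du,\qquad 0<\alpha<m,\quad 0<\beta<n.
\end{equation*}
In what follows, cubes are half open with sides parallel to the axes, and a \emph{rectangle} is a product $R=I\times J$ of cubes $I\subset\mathbb{R}^m$ and $J\subset\mathbb{R}^n$.

\begin{theorem}[{Sawyer and Wang \cite[Corollary 1]{SaWa}}]\label{operator}
Let $1<p<q<\infty$ and $\theta>1$, and let $v^{-p'}$ and $w^q$ be locally integrable weights. Then $I_{\alpha,\beta}^{m,n}$ maps $L^p(v^p)$ boundedly into $L^q(w^q)$ whenever\footnote{Results of \cite{SaWa} are numbered as in the arXiv version. The kernel exponents printed there as $\frac{\alpha}{m}-1$ and $\frac{\beta}{n}-1$ are those of the volumes $|I|$ and $|J|$. The supremum there is over dyadic rectangles and must be understood to include shifted grids, which is equivalent to (\ref{char}). See Example \ref{one grid}.}
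\begin{equation}\label{char}
\sup_{R=I\times J}|I|^{\frac{\alpha}{m}-\frac1p+\frac1q}|J|^{\frac{\beta}{n}-\frac1p+\frac1q}
\left(\frac{1}{|R|}\int_Rv^{-p'\theta}\right)^{\frac{1}{p'\theta}}
\left(\frac{1}{|R|}\int_Rw^{q\theta}\right)^{\frac{1}{q\theta}}<\infty.
\end{equation}
\end{theorem}

This is a consequence of their main result, a bilinear embedding for an arbitrary nonnegative kernel on dyadic rectangles, which is Theorem \ref{main} below. They also showed that the bump can be dropped for \emph{product reverse doubling} measures. These are the locally finite measures $\mu$ for which there are $C\geq1$ and $\varepsilon>0$ such that\footnote{In \cite{SaWa} the condition is stated for $s,t>0$, with two exponents of which $\varepsilon$ is the smaller. To reach $t=0$, replace $J$ by $J_\delta=J-(\delta,\dots,\delta)$, choose $t$ so that $2^{-t}J_\delta$ has side length $\ell(J)-\delta$, and let $\delta\downarrow0$. The indicators of both cubes tend pointwise to $\mathbf{1}_J$. The case $s=0$ is symmetric.}
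\begin{equation}\label{rd}
|(2^{-s}I)\times(2^{-t}J)|_\mu\leq C2^{-\varepsilon(s+t)}|I\times J|_\mu,\qquad s,t\geq0,
\end{equation}
for all rectangles. Here $|E|_\mu\equiv\mu(E)$, and dilations are concentric.

The proof in \cite{SaWa} follows the method of Tanaka and Yabuta \cite{TaYa}. The two weights are separated by means of an exponent between $p$ and $q$. A Carleson packing estimate and a decomposition into maximal cubes give an embedding in one parameter. That embedding is then applied to two families of sliced measures, with Minkowski's inequality in between. The later account of Tanaka \cite{Ta} also rests on a Carleson embedding for rectangles. For cubes, one can instead remove the bumps by H\"older's inequality and apply the maximal theorem, as in P\'erez \cite{Pe} and recently in \cite{HKST}. For rectangles, this step still leaves an unweighted two parameter embedding to be proved.

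The purpose of this paper is to give a proof with no Carleson embedding, maximal function, stopping time, interpolation or iteration. We arrange the terms of the bilinear form in decreasing order and show that the $N^{th}$ term is at most a constant times
\begin{equation*}
\left(\frac{\log^2(2N)}{N}\right)^{1+\frac1p-\frac1q}.
\end{equation*}
This is summable because $p<q$. To get the bound, we take the first $N$ rectangles and delete from each one those others that are thinner, in either direction, by a large power of $N$. The deleted parts are negligible, and what remains has overlap $O(\log^2(2N))$. Some rectangle therefore retains only a small share of the two functions.

Passing to large subsets with small overlap is an old idea, familiar from the covering lemma of C\'ordoba and Fefferman \cite{CoFe} and from sparse families. The closest relatives of our estimate that we know are the bounds, with logarithmic loss, for sums of $N$ tensor Haar functions in the work of Temlyakov and Wojtaszczyk on greedy approximation; see \cite{Wo}. We use none of these results, and we have not seen the present argument applied to the theorems of \cite{SaWa}. The case $p=q$ of Theorem \ref{operator} is the subject of the preprint \cite{SuWa} and is not considered here.

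\subsection{Preliminaries}

A \emph{partial grid} is a product $\mathcal{R}^{m,n}=\mathcal{D}^m\times\mathcal{D}^n$ of two dyadic grids, possibly shifted, with side lengths in $\{2^k\}_{k\in\mathbb{Z}}$. For $d\mu=u\,dx\,dy$ and $\theta>1$, the $\theta$-bump functional of \cite{SaWh,SaWa} is
\begin{equation*}
|R|_{\mu,\theta}\equiv|R|^{\frac{1}{\theta'}}\left(\int_Ru^\theta\right)^{\frac1\theta}.
\end{equation*}
We use the convention $0\cdot\infty=0$. For an integer $L\geq0$ we write
\begin{equation*}
I'\times J'\prec_LI\times J\qquad\text{if}\qquad\ell(I')\leq2^{-L}\ell(I)\quad\text{or}\quad\ell(J')\leq2^{-L}\ell(J).
\end{equation*}

A family of rectangles has \emph{multiplicity} $M$ if all side lengths are powers of $2$, and no point lies in more than $M$ members with the same pair $(\ell(I),\ell(J))$. A partial grid has multiplicity $1$, and this is the only case needed for Theorem \ref{main}.

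\begin{lemma}\label{overlap}
Let $\mathcal{G}$ be a finite family of multiplicity $M$, let $L\geq1$ be an integer, and put
\begin{equation*}
E_R\equiv R\setminus\bigcup\{R'\in\mathcal{G}:R'\prec_LR\},\qquad R\in\mathcal{G}.
\end{equation*}
Then $\sum_{R\in\mathcal{G}}\mathbf{1}_{E_R}\leq ML^2$.
\end{lemma}

\begin{proof}
If $z\in E_R\cap E_{R'}$, then $z\in R\cap R'$, so neither $R'\prec_LR$ nor $R\prec_LR'$ holds. Thus, as $R=I\times J$ runs over the rectangles with $z\in E_R$, any two of the integers $\log_2\ell(I)$ differ by less than $L$, and the same is true of $\log_2\ell(J)$. At most $L^2$ pairs $(\ell(I),\ell(J))$ occur, each at most $M$ times.
\end{proof}

\section{The $2$-parameter theory}

For measures $\sigma,\omega$, a family $\mathcal{F}$ of rectangles and a kernel $K:\mathcal{F}\to[0,\infty)$, set
\begin{equation*}
\mathcal{B}_{\mathcal{F}}(f,g)\equiv\sum_{R\in\mathcal{F}}K(R)\left(\int_Rf\,d\sigma\right)\left(\int_Rg\,d\omega\right),\qquad f,g\geq0.
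\end{equation*}

\subsection{The $\theta$-bump condition for bilinear embeddings}

Here is the main theorem.

\begin{theorem}[{\cite[Theorem 2]{SaWa}}]\label{main}
Let $1<p<q<\infty$ and $\theta>1$. Let $\sigma$ and $\omega$ be locally finite absolutely continuous measures on $\mathbb{R}^m\times\mathbb{R}^n$. For every partial grid $\mathcal{R}^{m,n}$, every $K:\mathcal{R}^{m,n}\to[0,\infty)$ and all $f,g\geq0$,
\begin{equation*}
\mathcal{B}_{\mathcal{R}^{m,n}}(f,g)\leq C_{p,q,\theta}\left(\sup_{R\in\mathcal{R}^{m,n}}K(R)\,|R|_{\sigma,\theta}^{\frac{1}{p'}}|R|_{\omega,\theta}^{\frac1q}\right)\|f\|_{L^p(\sigma)}\|g\|_{L^{q'}(\omega)}.
\end{equation*}
\end{theorem}

\begin{proof}
If $R'\prec_LR$, then $|R\cap R'|\leq2^{-L}|R|$. So for $\mu=\sigma$ or $\omega$, with density $u$, H\"older's inequality gives
\begin{equation}\label{bump}
|R\cap R'|_\mu\leq|R\cap R'|^{\frac{1}{\theta'}}\left(\int_Ru^\theta\right)^{\frac1\theta}\leq2^{-L/\theta'}|R|_{\mu,\theta}.
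\end{equation}
Now apply the next proposition with $M=1$, $\varepsilon=1/\theta'$ and $\lambda_\mu(R)=|R|_{\mu,\theta}$.
\end{proof}

\begin{proposition}\label{pigeon}
Let $1<p<q<\infty$ and $\varepsilon>0$, let $\sigma,\omega$ be Borel measures, and let $\mathcal{F}$ have multiplicity $M$. Suppose that $\lambda_\sigma,\lambda_\omega:\mathcal{F}\to[0,\infty]$ satisfy, for $\mu=\sigma,\omega$ and all integers $L\geq0$,
\begin{equation}\label{thin}
|R\cap R'|_\mu\leq2^{-\varepsilon L}\lambda_\mu(R)\qquad\text{whenever }R,R'\in\mathcal{F}\text{ and }R'\prec_LR.
\end{equation}
If $K(R)\lambda_\sigma(R)^{\frac{1}{p'}}\lambda_\omega(R)^{\frac1q}\leq A<\infty$ for all $R\in\mathcal{F}$, then
\begin{equation*}
\mathcal{B}_{\mathcal{F}}(f,g)\leq C_{p,q,\varepsilon,M}\,A\,\|f\|_{L^p(\sigma)}\|g\|_{L^{q'}(\omega)},\qquad f,g\geq0.
\end{equation*}
\end{proposition}

\begin{proof}
Taking $R'=R$ and $L=0$ in (\ref{thin}) gives $|R|_\mu\leq\lambda_\mu(R)$. Normalize both norms to be $1$, so that the measure $d\nu\equiv f^pd\sigma+g^{q'}d\omega$ has total mass $2$. Let $T(R)$ be the term of $\mathcal{B}_{\mathcal{F}}(f,g)$ indexed by $R$. It suffices to bound the sum over finitely many distinct rectangles, which we label so that $T(R_1)\geq T(R_2)\geq\dots>0$.

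Fix an index $N$ and put
\begin{equation*}
L\equiv\left\lceil\frac{1+p'+q}{\varepsilon}\log_2(2N)\right\rceil,\qquad\delta_N\equiv\frac{2ML^2}{N}.
\end{equation*}
Lemma \ref{overlap} with $\mathcal{G}=\{R_1,\dots,R_N\}$ gives $\sum_{R\in\mathcal{G}}|E_R|_\nu\leq2ML^2$. Hence some $R\in\mathcal{G}$ has $|E_R|_\nu\leq\delta_N$. The set $R\setminus E_R$ is a union of at most $N$ sets $R\cap R'$ with $R'\prec_LR$, so (\ref{thin}) gives
\begin{equation*}
|R\setminus E_R|_\mu\leq N2^{-\varepsilon L}\lambda_\mu(R)\leq N^{-p'-q}\lambda_\mu(R),\qquad\mu=\sigma,\omega.
\end{equation*}
Apply H\"older's inequality on $E_R$ and on $R\setminus E_R$. Since $N^{-1}\leq N^{-1/p}\leq\delta_N^{1/p}$, we get
\begin{equation}\label{one function}
\int_Rf\,d\sigma\leq|E_R|_\nu^{\frac1p}|R|_\sigma^{\frac{1}{p'}}+|R\setminus E_R|_\sigma^{\frac{1}{p'}}
\leq\left(\delta_N^{\frac1p}+\frac1N\right)\lambda_\sigma(R)^{\frac{1}{p'}}\leq2\delta_N^{\frac1p}\lambda_\sigma(R)^{\frac{1}{p'}}.
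\end{equation}
In the same way $\int_Rg\,d\omega\leq2\delta_N^{1/q'}\lambda_\omega(R)^{1/q}$. Therefore
\begin{equation*}
T(R_N)\leq T(R)\leq4A\,\delta_N^{\frac1p+\frac{1}{q'}}\leq C_{p,q,\varepsilon,M}\,A\left(\frac{\log^2(2N)}{N}\right)^{1+\frac1p-\frac1q}.
\end{equation*}
The exponent is larger than $1$, and summing over $N$ finishes the proof.
\end{proof}

\subsubsection{Product fractional integrals}

Define, for every rectangle,
\begin{equation}\label{def K}
K_{\alpha,\beta}^{m,n}(I\times J)\equiv|I|^{\frac{\alpha}{m}-1}|J|^{\frac{\beta}{n}-1}=\ell(I)^{\alpha-m}\ell(J)^{\beta-n}.
\end{equation}
Given a partial grid, let $\mathcal{R}^*\equiv\{2I\times2J:I\times J\in\mathcal{R}^{m,n}\}$. This family has multiplicity $2^{m+n}$, so Proposition \ref{pigeon} applies to it directly and the $\frac13$-trick is not needed. Discretization by dilated dyadic cubes is standard; see \cite{Pe,Ta}.

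\begin{lemma}\label{discrete}
For $K=K_{\alpha,\beta}^{m,n}$, locally finite measures $\sigma,\omega$, and $f,g\geq0$,
\begin{equation*}
c\,\mathcal{B}_{\mathcal{R}^{m,n}}(f,g)\leq\int I_{\alpha,\beta}^{m,n}(f\sigma)\,g\,d\omega\leq8^{m+n}\mathcal{B}_{\mathcal{R}^*}(f,g),
\end{equation*}
where $c>0$ depends only on $\alpha,\beta,m,n$.
\end{lemma}

\begin{proof}
Let $x\neq u$. The cubes of $\mathcal{D}^m$ containing both points have distinct side lengths, all at least $|x-u|/\sqrt{m}$. On the other hand, the cube $I\in\mathcal{D}^m$ with $x\in I$ and $2|x-u|<\ell(I)\leq4|x-u|$ satisfies $u\in2I$ and $\ell(2I)\leq8|x-u|$. Hence
\begin{equation*}
c_{\alpha,m}\sum_{I\in\mathcal{D}^m:\ x,u\in I}\ell(I)^{\alpha-m}\leq|x-u|^{\alpha-m}\leq8^m\sum_{I\in\mathcal{D}^m:\ x,u\in2I}\ell(2I)^{\alpha-m}.
\end{equation*}
When $x=u$, all three expressions are infinite. Multiply by the corresponding inequalities in $y,t$ and integrate.
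\end{proof}

\begin{proof}[Proof of Theorem \ref{operator}]
Let $\sigma$ and $\omega$ have densities $v^{-p'}$ and $w^q$, and let $K=K_{\alpha,\beta}^{m,n}$. The quantity under the supremum in (\ref{char}) equals $K(R)|R|_{\sigma,\theta}^{1/p'}|R|_{\omega,\theta}^{1/q}$. Since (\ref{bump}) holds for all rectangles, Proposition \ref{pigeon} bounds $\mathcal{B}_{\mathcal{R}^*}$. By Lemma \ref{discrete} and duality, $f\mapsto I_{\alpha,\beta}^{m,n}(f\sigma)$ is bounded from $L^p(\sigma)$ to $L^q(\omega)$. Finally, every nonnegative $h\in L^p(v^p)$ has the form $h=fv^{-p'}$ with $\|f\|_{L^p(\sigma)}=\|h\|_{L^p(v^p)}$.
\end{proof}

\begin{remark}
With $k$ parameters, $L^2$ becomes $L^k$ and the argument is otherwise unchanged. The hypothesis $p<q$ cannot be dropped from Theorem \ref{main}: take Lebesgue measures, $K(R)=|R|^{-1}$, and $f=g=\mathbf{1}_{[0,1)^{m+n}}$.
\end{remark}

\subsection{Reverse doubling weights for bilinear embeddings}

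To treat reverse doubling weights we need only a substitute for (\ref{bump}). For the fractional kernel this avoids the random grids used in \cite{SaWa}. The more general kernels allowed there are handled in the appendix.

\begin{theorem}[{\cite[Theorem 3]{SaWa}}]\label{reverse}
Let $1<p<q<\infty$, let $\sigma$ and $\omega$ be product reverse doubling, and let $K=K_{\alpha,\beta}^{m,n}$. The following are equivalent:
\begin{enumerate}
\item $\sup_RK(R)|R|_\sigma^{1/p'}|R|_\omega^{1/q}<\infty$, the supremum being over all rectangles;
\item $f\mapsto I_{\alpha,\beta}^{m,n}(f\sigma)$ is bounded from $L^p(\sigma)$ to $L^q(\omega)$;
\item the forms $\mathcal{B}_{\mathcal{R}^{m,n}}$ are bounded on $L^p(\sigma)\times L^{q'}(\omega)$, uniformly over all partial grids.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu$ satisfy (\ref{rd}), and suppose that $R'=I'\times J'$ meets $R=I\times J$ with $R'\prec_LR$. By symmetry assume $\ell(I')=2^{-k}\ell(I)$ with $k\geq L$. The cube $2^kI'$ meets $I$ and has the same side length, so it lies in $3I$. Thus
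\begin{equation}\label{rd thin}
|R\cap R'|_\mu\leq|I'\times J|_\mu\leq C2^{-\varepsilon k}|(2^kI')\times J|_\mu\leq C2^{-\varepsilon L}|3R|_\mu,
\end{equation}
which is (\ref{thin}) with $\lambda_\mu(R)=C|3R|_\mu$. Also $K(R)\leq3^{m+n}K(3R)$. So under (1), Proposition \ref{pigeon} bounds $\mathcal{B}_{\mathcal{R}^*}$, taking the smaller of the exponents $\varepsilon$ for $\sigma$ and $\omega$. Lemma \ref{discrete} now gives (2), and also shows that (2) implies (3).

Under (3), testing on $f=g=\mathbf{1}_R$ gives the bound in (1) for rectangles that belong to some partial grid. Every rectangle is contained in one of these with sides at most twice as long, and (1) follows.
\end{proof}

\subsection{Concluding remarks}

Condition (\ref{thin}) concerns one measure at a time, so the two kinds of hypothesis can be mixed.

\begin{theorem}[{\cite[Theorem 4]{SaWa}}]\label{hybrid}
Let $1<p<q<\infty$, $\theta>1$ and $K=K_{\alpha,\beta}^{m,n}$. Let $\sigma$ be product reverse doubling and let $\omega$ be locally finite and absolutely continuous. If
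\begin{equation*}
\sup_RK(R)\,|R|_\sigma^{\frac{1}{p'}}|R|_{\omega,\theta}^{\frac1q}<\infty,
\end{equation*}
then assertions (2) and (3) of Theorem \ref{reverse} hold.
\end{theorem}

\begin{proof}
Apply Proposition \ref{pigeon} on $\mathcal{R}^*$ with $\lambda_\sigma(R)=C|3R|_\sigma$ and $\lambda_\omega(R)=|3R|_{\omega,\theta}$. These satisfy (\ref{thin}) by (\ref{rd thin}) and (\ref{bump}). Then use Lemma \ref{discrete}.
\end{proof}

The Carleson embedding of \cite[Proposition 1]{SaWa} is also a by-product. Let $1<s<\infty$, and run the argument leading to (\ref{one function}) with the single measure $d\nu=f^sd\mu$. It shows that the $N^{th}$ largest of the numbers $|R|_{\mu,\theta}^{-1/s'}\int_Rf\,d\mu$, $R\in\mathcal{R}^{m,n}$, is at most
\begin{equation*}
C_{s,\theta}\left(\frac{\log^2(2N)}{N}\right)^{\frac1s}\|f\|_{L^s(\mu)}.
\end{equation*}
The embedding asserts that these numbers lie in $\ell^r$ for every $r>s$, which is weaker.

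\section{Appendix}

Theorems \ref{reverse} and \ref{hybrid} are stated in \cite{SaWa} also for kernels satisfying an averaging hypothesis over random grids. We show that Proposition \ref{pigeon} covers these too. The random grid in $\mathbb{R}^m$ is obtained by translating each standard dyadic cube of side $2^j$ by $\sum_{i<j}2^i\tau_i$, where the $\tau_i\in\{0,1\}^m$ are independent and uniform. Let $\mathcal{R}_\tau$ be the product of independent random grids in $\mathbb{R}^m$ and $\mathbb{R}^n$. Let $K\geq0$ be a Borel function on the rectangles whose side lengths are powers of $2$, since no others enter the forms. The hypothesis is that for some $c>0$,
\begin{equation}\label{average}
c\,\mathcal{B}_{\mathcal{R}^{m,n}}(f,g)\leq\boldsymbol{E}\,\mathcal{B}_{\mathcal{R}_\tau}(f,g)\qquad\text{for all partial grids and all }f,g\geq0.
\end{equation}

\begin{proposition}
For such $K$, with suprema taken over its domain, assertions (1) and (3) of Theorem \ref{reverse} remain equivalent, and the hypotheses of Theorem \ref{hybrid} still imply (3).
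\end{proposition}

\begin{proof}
Necessity of (1) follows by testing as before. For sufficiency we use the good cubes of Nazarov, Treil and Volberg \cite{NTV}, and the independence of position and goodness as in Hyt\"onen \cite{Hy}. Fix $k_0$ with $2(m+n)\sum_{k\geq k_0}2^{-k/2}\leq\frac12$. Call a cube $I$ \emph{good} if $2^{k/2}I$ lies in its $k^{th}$ ancestor for every $k\geq k_0$. Call a rectangle good if both factors are.

Consider the translate $I$ of a fixed standard cube of side $2^j$. Its position depends only on the $\tau_i$ with $i<j$. Its place within its $k^{th}$ ancestor depends only on $\tau_j,\dots,\tau_{j+k-1}$, and is uniform among the $2^{km}$ possibilities. So the $k^{th}$ inclusion fails with probability at most $2m2^{-k/2}$. Hence each rectangle is good with probability at least $\frac12$, independently of its position. Summing over the standard rectangles gives
\begin{equation*}
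\boldsymbol{E}\,\mathcal{B}_{\mathcal{R}_\tau}(f,g)\leq2\boldsymbol{E}\,\mathcal{B}_{\mathcal{R}_\tau^{\mathrm{good}}}(f,g).
\end{equation*}

Now let $\mu$ satisfy (\ref{rd}), and let $R'\prec_LR$ be intersecting members of $\mathcal{R}_\tau^{\mathrm{good}}$, say with $\ell(I')=2^{-k}\ell(I)$ and $k\geq L$. If $k\geq k_0$, then $2^{k/2}I'\subset I$, so $|R\cap R'|_\mu\leq C2^{-\varepsilon k/2}|R|_\mu$. If $k<k_0$, we use $|R\cap R'|_\mu\leq|R|_\mu$. In both cases (\ref{thin}) holds with exponent $\varepsilon/2$ and $\lambda_\mu(R)=C2^{\varepsilon k_0/2}|R|_\mu$. For a bumped weight we have (\ref{bump}) instead. Proposition \ref{pigeon} bounds $\mathcal{B}_{\mathcal{R}_\tau^{\mathrm{good}}}$ uniformly in $\tau$, and (\ref{average}) gives (3).
\end{proof}

Finally, the supremum in (\ref{char}) cannot be restricted to a single partial grid.

\begin{example}\label{one grid}
Let $m=n=1$, $\alpha=\beta=\frac1p-\frac1q$ and $0<a<\frac{1}{p'\theta}$. Put $v=w=1$ for $x\leq0$ and $v=w=x^a$ for $x>0$. No standard dyadic interval has $0$ in its interior, so the supremum over standard dyadic rectangles is finite. But $f=\mathbf{1}_{[-T,0)\times[0,1)}$ has norm $T^{1/p}$ in $L^p(v^p)$, while $I_{\alpha,\beta}^{1,1}f\gtrsim T^\alpha$ on $[T,2T)\times[0,1)$. Thus $\|I_{\alpha,\beta}^{1,1}f\|_{L^q(w^q)}\gtrsim T^{a+1/p}$, and letting $T\to\infty$ shows that the operator is unbounded.
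\end{example}

\end{document}
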